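\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Halt}{\emptyset'}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\leLR}{\le_{\mathrm{LR}}}
\newcommand{\uhr}[1]{{\upharpoonright_{#1}}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{Characterizing the $K$-trivial sets via query counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{computability, $K$-triviality, lowness, bounded queries, traceability}
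\subjclass[2020]{Primary: 03D32; Secondary: 03D28, 03D30, 68Q30}

\begin{abstract}
We show that a set $A$ is $K$-trivial if and only if it is low without overhead: every Turing reduction of a set to $A'$ can be replaced by a reduction of that set to $\Halt$ which, for infinitely many $n$, asks no more oracle questions to compute the first $n$ bits. This is a combinatorial characterization of $K$-triviality in the sense asked for by Greenberg, Hirschfeldt, and Nies. It mentions neither measure, nor Kolmogorov complexity, nor real numbers.

We give two more characterizations of this kind, one by paths through binary trees and one by traces of size two. By relativization, the $\Delta^0_2$ sets that are almost everywhere dominating are the ones that are high without overhead.

Finally, we show that the count has to be exact: the characterization by trees fails if an overhead is allowed, even one that is required to stay within every order function.
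\end{abstract}

\maketitle

\section{Background and motivation}

The classical way to say that a set $A$ is a weak oracle is to compare its jump with the halting problem. The set is \emph{low} if $\Halt$ can answer every question about $A'$, and \emph{superlow} if it can do so by a truth-table reduction. These definitions need nothing beyond Turing machines.

The study of randomness led to a stronger lowness property, $K$-triviality. It is defined by requiring the initial segments of $A$ to have the least possible prefix-free complexity. By work of Nies and Hirschfeldt \cite{Nies05} and of Hirschfeldt, Nies, and Stephan \cite{HNS}, it coincides with being low for $K$, with being low for randomness, and with being computable from a set that is random relative to $A$. Many other equivalent conditions are now known; see \cite{DHbook,Nbook,GMNT}.

Greenberg, Hirschfeldt, and Nies \cite{GHN} drew attention to a feature that these conditions share. They call a lowness property \emph{analytic} if its definition uses measure, prefix-free complexity, or an effectively given real. They call it \emph{combinatorial} if, like lowness and superlowness, it uses only discrete notions of classical computability. The characterizations of $K$-triviality were all analytic, and they singled out the search for a combinatorial one as an open problem. The problem is restated in \cite{DGT}.

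Attempts to solve it have concentrated on traces for the jump. Strong jump-traceability \cite{FNS} was proposed as a candidate in \cite{MN}, but it is too strong \cite{CDG}. A candidate based on a family of growth rates was refuted in \cite{BDG}. H\"olzl, Kr\"aling, and Merkle \cite{HKM} did obtain a characterization by traces, but their bounds are expressed in terms of $K$. Strong jump-traceability, meanwhile, was shown to have both combinatorial and analytic descriptions \cite{GHN,DGT}; see \cite{GT} for a survey and \cite{GNT} for the associated reducibility.

\

In this paper we solve the problem by returning to the definition of lowness and counting the oracle questions. If $A$ is low, then whatever can be computed from $A'$ can be computed from $\Halt$, though perhaps with many more questions. We show that $A$ is $K$-trivial exactly when $A'$ offers no lasting saving. That is, no reduction to $A'$ is, from some point on, cheaper than every reduction of the same set to $\Halt$.

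The result can also be read as a basis theorem. A path through an infinite computable binary tree can be found by putting one question per level to the halting problem. The $K$-trivial sets are the oracles $A$ such that every infinite $A$-computable binary tree has a path that the \emph{unrelativized} halting problem finds on this schedule infinitely often.

\

Two limits of the result should be stated. First, ``combinatorial'' is an informal term. Our statements meet the criterion of \cite{GHN}, but our proofs do use measure, and they rest on the theorems of \cite{Nies05} and \cite{HNS}. Second, our characterization by traces uses a new kind of trace. We do not characterize $K$-triviality by the growth rate of ordinary c.e.\ traces.

\section{Overview}

We give the definitions, state the results, and explain how they relate to earlier work. We identify sets with infinite binary sequences and write $\s\preceq\tau$ if $\s$ is a prefix of $\tau$. We say that $\s$ is \emph{to the left} of $\tau$, and that $\tau$ is \emph{to the right} of $\s$, if they differ at some position and $\s$ has $0$ at the first such position. For a finite or infinite sequence $\s$ we let $0.\s=\sum_i \s(i)2^{-i-1}$.

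\subsection{$K$-triviality and randomness}

Let $K$ denote prefix-free complexity. A set $A$ is \emph{$K$-trivial} if $K(A\uhr n)\le K(n)+O(1)$, and \emph{low for $K$} if $K(x)\le K^A(x)+O(1)$. By \emph{$A$-random} we mean Martin-L\"of random relative to $A$. We rely on the following results, all of which relativize.

\begin{fact}[\cite{Nies05}]\label{fact:nies}
A set is $K$-trivial if and only if it is low for $K$, if and only if every Martin-L\"of random set is random relative to it. Every $K$-trivial set is computable from a c.e.\ $K$-trivial set.
\end{fact}

\begin{fact}[\cite{HNS}]\label{fact:base}
If $A$ is computable from an $A$-random set, then $A$ is $K$-trivial.
\end{fact}

\begin{fact}[see \cite{DHbook,Nbook}]\label{fact:complete}
If $Z$ is Martin-L\"of random and the real $0.Z$ is left-c.e., then $\Halt\leT Z$.
\end{fact}

We also use three textbook facts. If $w$ is an $A$-computable function to the non-negative rationals with finite sum, then $w(x)=O(2^{-K^A(x)})$. A set $X$ is $A$-random if and only if $K^A(X\uhr n)\ge n-O(1)$. There is an infinite $A$-computable binary tree all of whose paths are $A$-random.

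\subsection{Counting questions}

We consider algorithms that take no input, run forever, and put questions ``is $x\in C$?'' to an oracle $C$, one at a time.

\begin{definition}
A \emph{$C$-procedure} is such an algorithm $\Phi$ that prints the bits $X(0),X(1),\dots$ of a set $X$, in order. We let $q_\Phi(n)$ be the number of questions it has asked at the moment when it has printed $n$ bits.

A procedure $\Psi$ \emph{matches} $\Phi$ if it prints the same set and $q_\Psi(n)\le q_\Phi(n)$ for infinitely many $n$.
\end{definition}

A Turing reduction of $X$ to $C$ yields a procedure, which computes the bits of $X$ in turn and remembers the answers it has received. Then $q_\Phi(n)$ is the number of distinct oracle questions involved in computing $X\uhr n$. Conversely, a procedure yields a Turing reduction that involves at most $q_\Phi(n)$ distinct questions in computing $X\uhr n$. So Characterization Ia below is a statement about ordinary Turing reductions.

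If $C\le_m D$, then a $C$-procedure can be turned into a $D$-procedure with the same counts. Thus the choice of a universal machine for the jump is irrelevant. Additive constants are irrelevant too, since the answers to the first $d$ questions can be built into the program. We call this \emph{hardwiring}.

We sometimes give an algorithm \emph{free access} to a second oracle. Questions to that oracle are not counted, and the word ``question'' will not refer to them. An algorithm has no free access unless we say so.

\begin{definition}
A function $f$ is \emph{$C$-paced} if some algorithm with oracle $C$ outputs $f(0),f(1),\dots$ in order, and has asked at most $k$ questions when it outputs $f(k)$.

A \emph{trace} for $f$ is a sequence $\langle T_k\rangle$ of finite sets with $f(k)\in T_k$ for all $k$. It is \emph{bounded by $c$} if $|T_k|\le c$ for all $k$. It is \emph{$C$-paced} if some $C$-paced function maps each $k$ to a c.e.\ index for $T_k$.
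\end{definition}

\subsection{Characterizations of $K$-triviality}

The following are our main results. They hold for every set $A$.

\medskip\noindent\textbf{Characterization Ia.} \emph{$A$ is $K$-trivial $\Leftrightarrow$ every $A'$-procedure is matched by a $\Halt$-procedure.}

\medskip\noindent\textbf{Characterization Ib.} \emph{$A$ is $K$-trivial $\Leftrightarrow$ every infinite $A$-computable binary tree has a path that is printed by a $\Halt$-procedure $\Psi$ with $q_\Psi(n)\le n$ for infinitely many $n$.}

\medskip\noindent\textbf{Characterization II.} \emph{$A$ is $K$-trivial $\Leftrightarrow$ every $A'$-paced function has a $\Halt$-paced trace bounded by $2$.}

\medskip

If the comparison of $q_\Psi$ with $q_\Phi$ is deleted from Characterization Ia, what remains is the definition of lowness. Characterization II shows that ``infinitely many'' can be replaced by ``all'' if one wrong guess is tolerated at each step.

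We prove the two directions in stronger forms, in Sections \ref{sec:forward} and \ref{sec:backward}.

\begin{theorem}\label{thm:forward}
Let $A$ be $K$-trivial.
\begin{enumerate}
\item Let $\Phi$ be an $A'$-procedure, possibly with free access to $A$, that asks infinitely many questions. Then some $\Halt$-procedure matches $\Phi$.
\item Every $A'$-paced function has a $\Halt$-paced trace bounded by $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:backward}
Each of the following conditions implies that $A$ is $K$-trivial.
\begin{enumerate}
\item Every infinite $A$-computable binary tree has a path that is printed by a $\Halt$-procedure $\Psi$ with $q_\Psi(n)\le n$ for infinitely many $n$.
\item Every $A'$-paced function has a $\Halt$-paced trace bounded by some constant.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the characterizations from Theorems \ref{thm:forward} and \ref{thm:backward}]
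Characterization II is immediate. A procedure that asks only finitely many questions prints a computable set, so it is matched by a procedure that asks none. Hence Theorem \ref{thm:forward}(1) gives the left-to-right direction of Characterization Ia.

The leftmost path $X$ of an infinite $A$-computable binary tree is printed by an $A'$-procedure with one question per bit. Having printed $X\uhr n$, it asks whether only finitely many strings on the tree extend $(X\uhr n)0$, and prints $1$ if so and $0$ if not. Thus the condition in Ia implies the condition in Ib. By Theorem \ref{thm:backward}(1), the latter implies $K$-triviality.
\end{proof}

\subsection{Relativization and highness}

Recall that $A\leLR B$ if every $B$-random set is $A$-random.

\begin{corollary}\label{cor:LR}
Let $B\leT A$. Then $A\leLR B$ if and only if every $A'$-procedure is matched by a $B'$-procedure with free access to $B$.
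\end{corollary}

\begin{proof}
Since $B\leT A$, Fact \ref{fact:nies} relative to $B$ shows that $A\leLR B$ if and only if $A$ is $K$-trivial relative to $B$. The proofs of Theorems \ref{thm:forward} and \ref{thm:backward} relativize, with all algorithms given free access to $B$. The procedure for the leftmost path needs no free access, so the argument above applies unchanged.
\end{proof}

A set $B$ is \emph{uniformly almost everywhere dominating} \cite{DS} if it computes a function that, for almost every $X$, dominates all $X$-computable functions. Kjos-Hanssen, Miller, and Solomon \cite{KMS} proved that this is equivalent to $\Halt\leLR B$. Taking $A=\Halt$, we obtain a combinatorial description of this strong form of highness.

\begin{corollary}
A $\Delta^0_2$ set $B$ is uniformly almost everywhere dominating if and only if every $\emptyset''$-procedure is matched by a $B'$-procedure with free access to $B$.
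\end{corollary}

\subsection{On the exactness of the count}

An \emph{order function} is a computable, nondecreasing, unbounded function. Jump-traceability measures errors by order functions, and strong jump-traceability quantifies over all of them. The next result, proved in Section \ref{sec:sharp}, shows that Characterization Ib does not survive a relaxation of this kind.

\begin{proposition}\label{prop:slack}
There is a set $A$, not $K$-trivial, with the following property. For every order function $h$, every infinite $A$-computable binary tree has a path that is printed by a $\Halt$-procedure $\Psi$ with $q_\Psi(n)\le n+h(n)$ for infinitely many $n$.
\end{proposition}

In the same section we show that in Theorem \ref{thm:forward}(1), ``for infinitely many $n$'' cannot be improved to ``for all $n$'' unless $A$ is computable.

\subsection{Related work}

Counting questions to $\Halt$, and saving questions by binary search, are the subject of the theory of bounded queries \cite{GM}. There the count usually starts afresh on each input. For us it matters that a single run serves all initial segments. The amount of Chaitin's $\Omega$ needed to compute c.e.\ sets and reals is studied in \cite{BFL}.

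The closest earlier results are analytic. A $\Delta^0_2$ set $A$ is $K$-trivial if and only if $\Omega$ is $A$-random \cite{NST,HNS}. If $A$ is $K$-trivial, then every real that is left-c.e.\ in $A$ is a difference of left-c.e.\ reals (see \cite{DHMN} and \cite[Section 5.5]{Nbook}). Lemma \ref{lem:clock} is a variant of the second result, and the proof of Theorem \ref{thm:backward} ends as the proof of the first does. What we add is the passage between approximations of reals and exact computations with a given number of questions, for arbitrary reductions.

\section{Answer sequences and clocks}

If $E$ is c.e.\ in $A$ and $\alpha$ is a binary string, we write $E[\alpha]$ for the finite set enumerated in $|\alpha|$ steps with oracle $\alpha$. This set is computable from $\alpha$ and grows as $\alpha$ is extended, and $E=\bigcup_{\alpha\prec A}E[\alpha]$.

\subsection{Plausible strings}\label{ss:plausible}

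Let $A$ be any set. Let $\Phi$ be an algorithm with oracle $A'$, possibly with free access to $A$, that asks infinitely many questions. We number its questions $0,1,2,\dots$. Its \emph{answer sequence} is the set $Y$ such that $Y(i)=1$ if and only if the answer to question $i$ is yes.

For a binary string $\s$, the \emph{$\s$-run} of $\Phi$ is the run in which question $i$ receives the answer $\s(i)$, for $i<|\s|$, whether or not this is true. Free access is always to the true set $A$. We say that $\s$ is \emph{reached} if the $\s$-run asks question number $|\s|$. In that case let $x(\s)$ be the number asked about, and let $\out(\s)$ be what the run has output before that question. We call $\s$ \emph{plausible} if it is reached and $x(\s\uhr i)\in A'$ for all $i$ with $\s(i)=1$.

The set $P$ of plausible strings is c.e.\ in $A$ and closed under prefixes. We enumerate it so that each $P[\alpha]$ is closed under prefixes, and so that $\out(\s)$ can be computed from $\alpha$ whenever $\alpha\prec A$ and $\s\in P[\alpha]$.

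\begin{lemma}\label{lem:plausible}
Every prefix of $Y$ is plausible, and every other plausible string is to the left of $Y$. Hence $0.Y=\sup_{\s\in P}0.\s$. In particular, if $A=\emptyset$ then $0.Y$ is left-c.e.
\end{lemma}

\begin{proof}
The prefixes of $Y$ are clearly plausible. Suppose that $\s$ is plausible and first differs from $Y$ at $i$. If $\s(i)=1$, then $x(Y\uhr i)=x(\s\uhr i)\in A'$, so $Y(i)=1$, which is impossible. So $\s(i)=0$. The other statements follow.
\end{proof}

We let
\begin{equation}\label{eq:y}
y(\alpha)=\max\bigl(\{0\}\cup\{0.\s:\s\in P[\alpha]\}\bigr).
\end{equation}
The function $y$ is computable, it does not decrease as $\alpha$ is extended, and $\sup_{\alpha\prec A}y(\alpha)=0.Y$.

\subsection{Existence of clocks}

The following lemma contains our only use of $K$-triviality in the proof of Theorem \ref{thm:forward}.

\begin{lemma}\label{lem:clock}
Let $A$ be a c.e.\ $K$-trivial set. Let $g$ be a computable function from binary strings to non-negative rationals such that $\alpha\preceq\alpha'$ implies $g(\alpha)\le g(\alpha')$. Suppose that $\gamma=\sup_{\alpha\prec A}g(\alpha)$ is finite. Then there is a $\Halt$-paced function $m\mapsto\alpha_m$ such that for all $m$,
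\[ \alpha_m\prec A \quad\text{and}\quad \gamma-g(\alpha_m)\le 2^{-m}. \]
\end{lemma}

We call such a function a \emph{clock} for $g$.

\begin{proof}
For a nonempty string $\alpha$ let $w(\alpha)=g(\alpha)-g(\alpha^-)$, where $\alpha^-$ is $\alpha$ without its last bit. Give the empty string weight $0$. For a set $F$ of strings let $w(F)=\sum_{\alpha\in F}w(\alpha)$. Let $L$ be the set of prefixes of $A$.

The restriction of $w$ to $L$ is $A$-computable and has finite sum, and $A$ is low for $K$ by Fact \ref{fact:nies}. So there is an integer $b$ such that $w(\alpha)\le b\,2^{-K(\alpha)}$ for all $\alpha\in L$. The set
\[ V=\{\alpha: w(\alpha)\le b\,2^{-K(\alpha)}\} \]
is c.e., contains $L$, and satisfies $w(V)\le b$.

Fix computable enumerations $\langle A_s\rangle$ and $\langle V_s\rangle$ by finite sets, with $V_0=\emptyset$. Let $L_s=\{\alpha\in V_s:\alpha\prec A_s\}$. This is a finite chain of strings, and the sets $L_s$ converge pointwise to $L$. Since $A$ is c.e., for each $\alpha$ the stages $s$ with $\alpha\in L_s$ form an interval. So if we let
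\[ \beta_s=\sum_{r<s}w(L_r\mathbin{\triangle}L_{r+1})\quad\text{and}\quad\beta=\lim_s\beta_s, \]
then $\beta\le 2b$, and for every $s$,
\begin{equation}\label{eq:sym}
w(L_s\mathbin{\triangle}L)\le\beta-\beta_s .
\end{equation}

Choose $d$ with $\beta\le 2^d$. We locate $\beta$ by binary search. Let $r_0=0$. Given $r_k$, ask $\Halt$ whether $\beta_s\ge r_k+2^{d-k-1}$ for some $s$. If so, let $r_{k+1}=r_k+2^{d-k-1}$; if not, let $r_{k+1}=r_k$. By induction, $\beta\le r_k+2^{d-k}$, and $\beta_s\ge r_k$ for some $s$. Thus after $k$ questions we can find a stage $s$ such that $\beta-\beta_s\le\eps$, where $\eps=2^{d-k}$.

Call $\alpha\in L_s$ \emph{supported} if $w(\{\rho\in L_s:\rho\succeq\alpha\})>\eps$. A supported string is a prefix of $A$, since otherwise all these strings $\rho$ would lie in $L_s\setminus L$, contrary to \eqref{eq:sym}. Let $\alpha$ be the longest supported string, or the empty string if there is none.

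The strings in $L_s$ that properly extend $\alpha$ have total weight at most $\eps$, because the shortest of them, if there are any, is not supported. Therefore
\[ \gamma-g(\alpha)=w(\{\rho\in L:\rho\succ\alpha\})\le w(L\setminus L_s)+\eps\le 2^{d+1-k}. \]
Hardwiring the first $d+1$ answers gives the required function.
\end{proof}

\section{$K$-trivial sets are low without overhead}\label{sec:forward}

In this section we prove Theorem \ref{thm:forward}. By Fact \ref{fact:nies} there is a c.e.\ $K$-trivial set $C$ with $A\leT C$, and so $A'\le_m C'$. An algorithm that uses $A'$ and $A$ can use $C'$ and $C$ instead, with the same output and the same counts. So we may assume that $A$ is c.e.

\subsection{Discussion}

To imitate a procedure $\Phi$ we have to recover its answer sequence $Y$. A clock for $y$ gives $0.Y$ to within $2^{-k}$ after $k$ questions. This need not determine $Y\uhr k$, because $0.Y$ may be very close to an endpoint of the corresponding dyadic interval. That happens when a long run of equal answers begins at $k$.

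We are not free to pick convenient values of $k$. The counts are compared only at the moments when $\Phi$ prints, and $\Phi$ might print only just before long runs. Nor can we simply ask an extra question each time, since the extra questions would accumulate.

The way out is that such behaviour makes $Y$ predictable. In that case we can enumerate a set of strings of finite weight that contains infinitely many of the prefixes of $Y$ at which $\Phi$ prints. A different clock then decides exactly which members of this set are prefixes of $Y$. The division into two cases is not effective.

\subsection{Productive strings}

Let $\Phi$ be as in Theorem \ref{thm:forward}(1), and let $X$ be the set it prints. We use the notation of Subsection \ref{ss:plausible}. Call a nonempty reached string $\s$ \emph{productive} if $\out(\s)\ne\out(\s^-)$.

Each $\out(Y\uhr k)$ is a finite prefix of $X$, and their union is $X$. So infinitely many prefixes of $Y$ are productive. If $Y\uhr k$ is productive and $n=|\out(Y\uhr k)|$, then $q_\Phi(n)=k$.

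In each of the two cases below we describe an algorithm that runs a clock. Whenever it obtains the string $\alpha_m$, it \emph{accepts} certain strings $\s\in P[\alpha_m]$. It then prints those bits of $\out(\s)$ that it has not printed already. We will verify two properties.
\begin{itemize}
\item[(a)] Every accepted string is a prefix of $Y$.
\item[(b)] For infinitely many $k$ such that $Y\uhr k$ is productive, the string $Y\uhr k$ is accepted at some step $m\le k+3$.
\end{itemize}
By (a), the algorithm prints only correct bits of $X$. By (b), it prints all of $X$, so it is a $\Halt$-procedure $\Psi$, and $q_\Psi(n)\le q_\Phi(n)+3$ for infinitely many $n$. After hardwiring three answers, it matches $\Phi$.

\subsection{The first case}

Suppose that there are infinitely many $k$ such that $Y\uhr k$ is productive and $Y(k)\ne Y(k+1)$.

Let $m\mapsto\alpha_m$ be a clock for the function $y$ defined in \eqref{eq:y}, so that
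\[ y(\alpha_m)\le 0.Y\le y(\alpha_m)+2^{-m}. \]
At step $m$, accept $\s\in P[\alpha_m]$ if
\begin{equation}\label{eq:accept}
y(\alpha_m)+2^{-m}<0.\s+2^{-|\s|}.
\end{equation}

An accepted string $\s$ is plausible. If it were to the left of $Y$, then we would have $0.Y\ge 0.\s+2^{-|\s|}$, contrary to \eqref{eq:accept}. So (a) follows from Lemma \ref{lem:plausible}.

For (b), let $\s=Y\uhr k$, where $Y(k)\ne Y(k+1)$, and let $m=k+3$. Then
\[ 0.\s+2\cdot 2^{-m}\le 0.Y\le 0.\s+6\cdot2^{-m}. \]
The second inequality gives \eqref{eq:accept}, since $2^{-|\s|}=8\cdot 2^{-m}$. The first gives $y(\alpha_m)>0.\s$, so there is some $\rho\in P[\alpha_m]$ with $0.\rho>0.\s$. This string $\rho$ is neither a prefix of $\s$ nor to the left of $\s$. By Lemma \ref{lem:plausible} it is not to the right of $\s$. So it extends $\s$, and $\s\in P[\alpha_m]$ by closure under prefixes. Thus $\s$ is accepted at step $m$.

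\subsection{The second case}

Now suppose that there is a $k_0$ such that $Y(k)=Y(k+1)$ whenever $k\ge k_0$ and $Y\uhr k$ is productive.

\begin{claim}\label{claim:S}
There is a set $S$ of productive strings that is c.e.\ in $A$, contains infinitely many prefixes of $Y$, and satisfies $\sum_{\s\in S}2^{-|\s|}\le 2$.
\end{claim}

\begin{proof}
Let $\s$ be reached. Say that $k$ is \emph{marked} in $\s$ if $k_0\le k\le|\s|-2$ and $\s\uhr k$ is productive. Let $M(\s)=0$ if $\s(k)\ne\s(k+1)$ for some marked $k$. Otherwise let $M(\s)=2^j$, where $j$ is the number of marked positions. If $\s$ is not reached, let $M(\s)=0$.

In passing from $\s$ to a reached string $\s i$, the only position that can become marked is $|\s|-1$, and whether it does is independent of $i$. If it does, then $M$ is doubled when $i$ repeats the last bit of $\s$, and is $0$ otherwise. Hence $M(\s0)+M(\s1)\le 2M(\s)$ for all $\s$. The value of $M$ on the empty string is $1$. It follows that $\sum_{\s\in F}2^{-|\s|}M(\s)\le1$ for every prefix-free set $F$.

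Let $S_j$ be the set of minimal strings $\s$ that are productive and satisfy $M(\s)\ge2^j$. Then $S_j$ is prefix-free, so $\sum_{\s\in S_j}2^{-|\s|}\le2^{-j}$. The sets $S_j$ are uniformly c.e.\ in $A$: once we see that $\s$ is reached, we know which of its prefixes are productive, and we know the values of $M$ on them.

By the choice of $k_0$ we have $M(Y\uhr k)\to\infty$. So each $S_j$ contains a prefix of $Y$, necessarily of length at least $j$. Let $S=\bigcup_jS_j$.
\end{proof}

Let $E$ consist of the following pairs:
\begin{itemize}
\item $(\s,0)$, if $\s\in S$ and $\s$ is plausible;
\item $(\s,1)$, if $\s\in S$ and some plausible string is to the right of $\s$.
\end{itemize}
The set $E$ is c.e.\ in $A$. We enumerate it so that $(\s,0)\in E[\alpha]$ implies $\s\in P[\alpha]$. By Lemma \ref{lem:plausible},
\begin{equation}\label{eq:E}
(\s,0)\in E \text{ and } (\s,1)\notin E \quad\Longleftrightarrow\quad \s\in S\text{ and }\s\prec Y .
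\end{equation}

Let $g(\alpha)=\sum_{(\s,i)\in E[\alpha]}2^{-|\s|}$. By Claim \ref{claim:S}, $\gamma=\sup_{\alpha\prec A}g(\alpha)\le4$. Let $m\mapsto\alpha_m$ be a clock for $g$. A pair $(\s,i)\in E\setminus E[\alpha_m]$ contributes $2^{-|\s|}$ to $\gamma-g(\alpha_m)$, which is at most $2^{-m}$. So $E[\alpha_m]$ agrees with $E$ on all pairs $(\s,i)$ with $|\s|<m$.

At step $m$, accept $\s$ if $|\s|<m$, $(\s,0)\in E[\alpha_m]$, and $(\s,1)\notin E[\alpha_m]$. By \eqref{eq:E}, the strings accepted at step $m$ are exactly the prefixes of $Y$ in $S$ of length less than $m$. This gives (a). With Claim \ref{claim:S} it also gives (b), and the proof of Theorem \ref{thm:forward}(1) is complete.

\subsection{Traces}

We prove Theorem \ref{thm:forward}(2). Let $\Phi$ be an algorithm witnessing that $f$ is $A'$-paced. If it asks only finitely many questions, then $f$ is computable and we are done. Otherwise let $Y$ be its answer sequence, and take a clock for the function $y$ defined in \eqref{eq:y}.

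After hardwiring one answer, $k$ questions yield a closed interval $I_k$ of length $2^{-k-1}$, with rational endpoints, that contains $0.Y$. There are at most two strings $\s$ of length $k$ such that $[0.\s,\,0.\s+2^{-k}]$ meets $I_k$, and $Y\uhr k$ is one of them.

Let $T_k$ be the set of numbers that the $\s$-runs of $\Phi$, for these strings $\s$, output as the value at $k$. Since $\Phi$ has no free access, we can compute a c.e.\ index for $T_k$ from $I_k$. We have $|T_k|\le2$. Also $f(k)\in T_k$, because $\Phi$ outputs $f(k)$ after at most $k$ questions. \qed

\section{Sets that are low without overhead are $K$-trivial}\label{sec:backward}

In this section we prove Theorem \ref{thm:backward}. The idea is that a procedure which prints an $A$-random set without overhead has to receive $A$-random answers. But the answers given by $\Halt$ form a left-c.e.\ real. Throughout, let $T$ be an infinite $A$-computable binary tree all of whose paths are $A$-random.

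\begin{lemma}\label{lem:finish}
Suppose that $A\leT\Halt$, and that some algorithm with oracle $\Halt$ has an $A$-random answer sequence $Z$. Then $A$ is $K$-trivial.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:plausible} the real $0.Z$ is left-c.e. By Fact \ref{fact:complete}, $A\leT\Halt\leT Z$. Now apply Fact \ref{fact:base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:backward}(1)]
Applying the hypothesis to the tree of prefixes of $A$ shows that $A\leT\Halt$. Applying it to $T$ gives an $A$-random set $X$, printed by a $\Halt$-procedure $\Psi$ with $q_\Psi(n)\le n$ for infinitely many $n$. Since $X$ is not computable, $\Psi$ asks infinitely many questions. Let $Z$ be its answer sequence. By Lemma \ref{lem:finish} it suffices to show that $Z$ is $A$-random.

Suppose not. Then there are sets of strings $W_j$, uniformly c.e.\ in $A$, such that the open set generated by $W_j$ contains $Z$ and has measure at most $2^{-j}$. Let $G_j$ be the set of strings $\tau$ for which there is a string $\rho$ such that
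\begin{itemize}
\item $|\rho|=|\tau|$, and $\rho$ extends a string in $W_j$; and
\item the $\rho$-run of $\Psi$ prints $\tau$ as its first $|\tau|$ bits, after at most $|\rho|$ questions.
\end{itemize}
The sets $G_j$ are uniformly c.e.\ in $A$.

Choose such a string $\rho_\tau$ for each minimal element $\tau$ of $G_j$. If $\rho_\tau\preceq\rho_{\tau'}$, then $\tau$ and $\tau'$ are both prefixes of the output of the $\rho_{\tau'}$-run. So they are comparable, and $\tau=\tau'$ by minimality. Thus the strings $\rho_\tau$ are pairwise incomparable, and each of them extends a string in $W_j$. Summing over the minimal elements of $G_j$, we get
\[ \sum_\tau2^{-|\tau|}=\sum_\tau2^{-|\rho_\tau|}\le2^{-j}. \]
Hence the sets $G_j$ generate a Martin-L\"of test relative to $A$.

Given $j$, take $n$ such that $q_\Psi(n)\le n$ and $Z\uhr n$ extends a string in $W_j$. Then $\rho=Z\uhr n$ witnesses that $X\uhr n\in G_j$. So $X$ fails the test, which is a contradiction.
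\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:backward}(2)]
The function $k\mapsto A\uhr k$ is $A'$-paced. Let $\langle T_k\rangle$ be a $\Halt$-paced trace for it that is bounded by a constant. The tree
\[ \{\s:\s\uhr k\in T_k\text{ for all }k\le|\s|\} \]
is computable in $\Halt$ and has bounded width. So its paths are isolated, and hence computable in $\Halt$. Since $A$ is one of them, $A\leT\Halt$.

Let $X$ be the leftmost path of $T$. The function $k\mapsto X\uhr k$ is also $A'$-paced. Take a $\Halt$-paced trace for it that is bounded by a constant. Let $Z$ be the sequence of answers received by the algorithm that outputs the indices of this trace, followed by zeros if it is finite.

From $Z\uhr k$ we can compute the index of the $k$th component of the trace. A bounded amount of further information specifies the position of $X\uhr k$ in the enumeration of that component. Hence
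\[ k-O(1)\le K^A(X\uhr k)\le K^A(Z\uhr k)+O(1). \]
So $Z$ is $A$-random. In particular the algorithm asks infinitely many questions, and Lemma \ref{lem:finish} applies.
\end{proof}

\section{The count cannot be relaxed or tightened}\label{sec:sharp}

\subsection{Proof of Proposition \ref{prop:slack}}

Let $\mathcal P^B_e$ be the $e$th $\Pi^0_1$ class relative to an oracle $B$, and let $\varphi_i$ be the $i$th partial computable function. By compactness there are uniformly c.e.\ sets of strings $D_{e,\tau}$, closed under extension, such that $\mathcal P^B_e$ has no member extending $\tau$ if and only if some prefix of $B$ is in $D_{e,\tau}$.

\subsubsection*{Construction}
We build $A$ by finite extensions, using an algorithm with oracle $\Halt$. Let $\alpha$ denote the current initial segment of $A$. Step $j=\langle e,i,m\rangle$ has three parts.
\begin{enumerate}
\item Properly extend $\alpha$ so that $K(\alpha)\ge K(|\alpha|)+j$. This is possible because among the extensions by $r$ bits there is one of complexity at least $r$, while the complexity of their length is $O(\log r)$. We can find such an extension because $K\leT\Halt$.
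\item Let $c$ be the number of questions asked so far in the whole construction. Ask whether there is some $k>j$ such that $\varphi_i(k)$ is defined and greater than $c$. If not, end the step. If so, find such a $k$.
\item Starting with the empty string $\s$, repeat the following $k$ times. Ask whether some extension of $\alpha$ is in $D_{e,\s0}$. If so, replace $\alpha$ by such an extension and $\s$ by $\s1$. If not, replace $\s$ by $\s0$.
\end{enumerate}

\subsubsection*{Verification}
By part (1), $A$ is not $K$-trivial. Let $h=\varphi_i$ be an order function, and let $\mathcal P_e^A$ be the class of paths through a given infinite $A$-computable binary tree. Let $X$ be its leftmost member.

Every step $j=\langle e,i,m\rangle$ reaches part (3). There the answer is yes if and only if $\mathcal P^A_e$ has no member extending $\s0$. So the step ends with $\s=X\uhr k$. At that moment the construction has asked $c+1+k\le k+h(k)$ questions.

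Let $\Psi$ run the construction, and at the end of each such step print the bits of $\s$ that it has not yet printed. Since $k>j$, it prints all of $X$, and $q_\Psi(k)\le k+h(k)$ for infinitely many $k$. \qed

\subsection{Matching at every length}

Fan and Yu \cite{FY} proved that for every noncomputable $\Delta^0_2$ set $A$ there is a set $R$, with $0.R$ left-c.e., that has the following property: no set $Z$ with $0.Z$ left-c.e.\ computes both $A$ and $R$ with use bounded by $n+O(1)$.

\begin{proposition}
Let $A$ be a noncomputable $\Delta^0_2$ set. There is an $A'$-procedure $\Phi$, with free access to $A$ and asking infinitely many questions, such that no $\Halt$-procedure $\Psi$ for the same set satisfies $q_\Psi\le q_\Phi+O(1)$.
\end{proposition}

\begin{proof}
Take $R$ as above. Let $\Phi$ print $A\oplus R$, reading $A$ for free and finding each bit of $R$ with one question, by binary search. (If $R$ is computable, let it ask one dummy question per bit.) Then $q_\Phi(2n)=n$.

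A procedure $\Psi$ as in the statement would ask infinitely many questions, since $A$ is not computable. Its answer sequence $Z$ would compute $A\uhr n$ and $R\uhr n$ from its first $n+O(1)$ bits. By Lemma \ref{lem:plausible} the real $0.Z$ is left-c.e., which contradicts the choice of $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG} G. Barmpalias, R. Downey, and N. Greenberg. $K$-trivial degrees and the jump-traceability hierarchy. \emph{Proc. Amer. Math. Soc.} 137 (2009), 2099--2109.

\bibitem{BFL} G. Barmpalias, N. Fang, and A. Lewis-Pye. Optimal asymptotic bounds on the oracle use in computations from Chaitin's Omega. \emph{J. Comput. System Sci.} 82 (2016), 1283--1299.

\bibitem{CDG} P. Cholak, R. Downey, and N. Greenberg. Strong jump-traceability I: the computably enumerable case. \emph{Adv. Math.} 217 (2008), 2045--2074.

\bibitem{DGT} D. Diamondstone, N. Greenberg, and D. Turetsky. Inherent enumerability of strong jump-traceability. \emph{Trans. Amer. Math. Soc.} 367 (2015), 1771--1796.

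\bibitem{DS} N. Dobrinen and S. Simpson. Almost everywhere domination. \emph{J. Symbolic Logic} 69 (2004), 914--922.

\bibitem{DHbook} R. Downey and D. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{DHMN} R. Downey, D. Hirschfeldt, J. Miller, and A. Nies. Relativizing Chaitin's halting probability. \emph{J. Math. Log.} 5 (2005), 167--192.

\bibitem{FY} Y. Fan and L. Yu. Maximal pairs of c.e.\ reals in the computably Lipschitz degrees. \emph{Ann. Pure Appl. Logic} 162 (2011), 357--366.

\bibitem{FNS} S. Figueira, A. Nies, and F. Stephan. Lowness properties and approximations of the jump. \emph{Ann. Pure Appl. Logic} 152 (2008), 51--66.

\bibitem{GM} W. Gasarch and G. Martin. \emph{Bounded Queries in Recursion Theory}. Birkh\"auser, 1999.

\bibitem{GHN} N. Greenberg, D. Hirschfeldt, and A. Nies. Characterizing the strongly jump-traceable sets via randomness. \emph{Adv. Math.} 231 (2012), 2252--2293.

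\bibitem{GMNT} N. Greenberg, J. Miller, A. Nies, and D. Turetsky. Martin-L\"of reducibility and cost functions. arXiv:1707.00258.

\bibitem{GNT} N. Greenberg, A. Nies, and D. Turetsky. Characterising SJT reducibility. arXiv:2602.23572, 2026.

\bibitem{GT} N. Greenberg and D. Turetsky. Strong jump-traceability. \emph{Bull. Symb. Log.} 24 (2018), 147--164.

\bibitem{HNS} D. Hirschfeldt, A. Nies, and F. Stephan. Using random sets as oracles. \emph{J. London Math. Soc.} 75 (2007), 610--622.

\bibitem{HKM} R. H\"olzl, T. Kr\"aling, and W. Merkle. Time-bounded Kolmogorov complexity and Solovay functions. \emph{Theory Comput. Syst.} 52 (2013), 80--94.

\bibitem{KMS} B. Kjos-Hanssen, J. Miller, and R. Solomon. Lowness notions, measure and domination. \emph{J. London Math. Soc.} 85 (2012), 869--888.

\bibitem{MN} J. Miller and A. Nies. Randomness and computability: open questions. \emph{Bull. Symb. Log.} 12 (2006), 390--410.

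\bibitem{Nies05} A. Nies. Lowness properties and randomness. \emph{Adv. Math.} 197 (2005), 274--305.

\bibitem{Nbook} A. Nies. \emph{Computability and Randomness}. Oxford University Press, 2009.

\bibitem{NST} A. Nies, F. Stephan, and S. Terwijn. Randomness, relativization and Turing degrees. \emph{J. Symbolic Logic} 70 (2005), 515--535.

\end{thebibliography}

\end{document}
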